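\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}[1]{[\![#1]\!]}

\begin{document}

\title[Pohozaev identities in Lipschitz domains]{Pohozaev identities for stable operators in Lipschitz domains: the threshold $s=1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Pohozaev identity, with boundary term given by $u/d^s$, holds for all nondegenerate symmetric stable operators of order $2s$ in all bounded Lipschitz domains if and only if $s>1/4$. When $s\le1/4$ it fails for $\sum_i(-\partial_{ii})^s$ in a star-shaped $C^1$ domain.

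For every $s\in(0,1)$, the quotient $u/d^s$ has nontangential limits almost everywhere, and the identity holds up to a singular measure. This measure vanishes in convex domains and in $C^{1,\alpha}$ domains.
\end{abstract}

\maketitle

\section{Introduction and results}

Up to a sign, the generator of a symmetric stable L\'evy process is an operator
\begin{equation}\label{L}
Lu(x)=\frac12\int_{\R^n}\bigl(2u(x)-u(x+z)-u(x-z)\bigr)K(dz),\qquad K(dz)=\frac{dr}{r^{1+2s}}\,d\mu(\theta),
\end{equation}
where $z=r\theta$ and $s\in(0,1)$. The spectral measure $\mu$ records the directions in which the process can jump. The uniform measure gives the fractional Laplacian. A process with independent coordinates has an atomic spectral measure, and gives
\begin{equation}\label{cyl}
L=(-\partial_{11})^s+\dots+(-\partial_{nn})^s.
\end{equation}

We consider solutions of
\begin{equation}\label{eq}
Lu=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
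\end{equation}
and ask when they satisfy the Pohozaev identities
\begin{align}
\int_\Omega\Bigl\{(x\cdot\nabla u)Lu+\frac{n-2s}2\,u\,Lu\Bigr\}dx&=-\frac{\Gamma(1+s)^2}2\int_{\partial\Omega}\A(\nu)\Bigl(\frac u{d^s}\Bigr)^2(x\cdot\nu)\,d\sigma,\label{Poh1}\\
\int_\Omega\partial_eu\,Lu\,dx&=-\frac{\Gamma(1+s)^2}2\int_{\partial\Omega}\A(\nu)\Bigl(\frac u{d^s}\Bigr)^2(e\cdot\nu)\,d\sigma.\label{Poh2}
\end{align}
In these formulas $e\in\R^n$, $d=\mathrm{dist}(\cdot,\R^n\setminus\Omega)$, $\nu$ is the outer normal, and $\A$ is the symbol of $L$.

For the fractional Laplacian in $C^{1,1}$ domains, the identities are due to Ros-Oton and Serra \cite{RS-Poh}. Ros-Oton, Serra and Valdinoci \cite{RSV} proved them for \eqref{L} when $\Omega$ is $C^{1,1}$ and, in addition, either $\mu$ has a bounded density or $\Omega$ is convex. Grubb \cite{Grubb} treated smooth $x$-dependent symbols, and Djitte, Fall and Weth \cite{DFW} allowed general vector fields for $(-\Delta)^s$. Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} obtained \eqref{Poh2} in $C^{1,\alpha}$ domains, together with a nonsymmetric version, under a regularity assumption on the kernel when $s\le1/2$.

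For the Laplacian the natural setting is that of Lipschitz domains, where such identities lie behind the $L^2$ theory of harmonic measure \cite{JK}. Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} recently developed a nonlocal counterpart of that theory, for kernels comparable to $|z|^{-n-2s}$. They use the Pohozaev identity in smooth approximating domains, and bound $u/d^s$ in $L^2$ on the surfaces parallel to a Lipschitz boundary. In this way they avoid taking a trace on the boundary itself.

One would expect \eqref{Poh1}--\eqref{Poh2} to hold for every stable operator in every Lipschitz domain. We prove that this is true for $s>1/4$ and false for $s\le1/4$.

\subsection{Assumptions}\label{ass}

Throughout, $n\ge2$. The measure $\mu$ is finite, nonnegative, even, and not supported in a hyperplane, so that
\[\A(\xi)=\int_{\R^n}\bigl(1-\cos(\xi\cdot z)\bigr)K(dz)\asymp|\xi|^{2s}.\]
In the statements below $\Omega$ is a bounded Lipschitz domain, $f$ is locally Lipschitz in $\overline\Omega\times\R$, and $u\in H^s(\R^n)$ is a bounded weak solution of \eqref{eq}.

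For singular $\mu$, solutions need not be locally Lipschitz, even in smooth domains \cite{RV}. However, we will see that $\nabla u\in H^{-b}(\R^n)$ and $f(x,u)\one_\Omega\in H^b(\R^n)$ for $(\frac12-s)_+<b<\frac12$. The integrals containing $\nabla u$ are understood through this duality. They are ordinary integrals whenever $\nabla u\in L^1$.

\subsection{Main results}

\begin{thm}\label{main}
Let $s\in(\frac14,1)$, and let $L$, $\Omega$, $f$, $u$ be as in Section \ref{ass}. Then $u/d^s$ has a nontangential limit at $\sigma$-almost every point of $\partial\Omega$, this limit belongs to $L^2(\partial\Omega)$, and \eqref{Poh1} and \eqref{Poh2} hold.
\end{thm}

The range of $s$ is optimal, even among $C^1$ domains.

\begin{thm}\label{counter}
Let $s\in(0,\frac14]$, and let $L$ be given by \eqref{cyl}. There is a bounded $C^1$ domain $\Omega$, strictly star-shaped with respect to the origin, in which the solution of \eqref{eq} with $f\equiv1$ satisfies neither \eqref{Poh1} nor \eqref{Poh2} with $e=e_n$. Moreover, $u/d^s=0$ on a subset of $\partial\Omega$ of positive measure.
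\end{thm}

Both sides of the identities are well defined in this example. Indeed, the following holds for every $s$.

\begin{thm}\label{struct}
Let $s\in(0,1)$, and let $L$, $\Omega$, $f$, $u$ be as in Section \ref{ass}. Then $u/d^s$ has a nontangential limit $\sigma$-almost everywhere, which belongs to $L^2(\partial\Omega)$. There is a finite $\R^n$-valued measure $\cD_u$ on $\partial\Omega$, singular with respect to $\sigma$, such that \eqref{Poh1} and \eqref{Poh2} hold after adding
\[\frac12\int_{\partial\Omega}x\cdot d\cD_u\qquad\text{and}\qquad\frac12\int_{\partial\Omega}e\cdot d\cD_u\]
to their respective right hand sides. It is concentrated on the points $x_0$ at which $r^{-s}\sup_{B_r(x_0)}|u|$ is unbounded.

In particular, if $\Omega$ is $C^{1,\alpha}$ or convex, then \eqref{Poh1} and \eqref{Poh2} hold for all $s$ and all $\mu$.
\end{thm}

The last assertion contains the identities of \cite[Theorem 1.1]{RSV}, and shows that they need neither the convexity of $\Omega$ nor the bound on $\mu$. For $s\le1/4$ we do not determine which individual operators satisfy the identities in all Lipschitz domains.

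We also record some consequences.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(a)] If $f=f(u)$ and $F(t)=\int_0^tf$, then
\[\int_\Omega\bigl\{2nF(u)-(n-2s)uf(u)\bigr\}dx=\Gamma(1+s)^2\int_{\partial\Omega}\A(\nu)\Bigl(\frac u{d^s}\Bigr)^2(x\cdot\nu)\,d\sigma.\]
\item[(b)] If $v$ is a bounded solution of another problem of the form \eqref{eq}, with the same $L$ and $\Omega$, then
\[\int_\Omega(\partial_eu\,Lv+\partial_ev\,Lu)\,dx=-\Gamma(1+s)^2\int_{\partial\Omega}\A(\nu)\frac u{d^s}\frac v{d^s}(e\cdot\nu)\,d\sigma.\]
\item[(c)] If $f\ge0$ and $u\not\equiv0$, then $u/d^s>0$ almost everywhere on $\partial\Omega$.
\end{itemize}
\end{cor}

\subsection{Some ingredients of the proof}

We attach to each solution a vector measure $P_u$ on $\partial\Omega$ for which the identities always hold. A blow-up argument shows that its absolutely continuous part is the expected boundary term. The question is then whether $P_u$ has a singular part.

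The exponent $1/4$ is visible in a simple example. Take the operator \eqref{cyl} and a horizontal boundary with a step of height one. Horizontal jumps hit the step from far away, and at distance $a$ they lower $u/d^s$ by a relative amount at least $ca^{-2s}$. This function is square integrable at infinity exactly when $s>1/4$. When it is not, steps placed at many scales produce a singular measure, by the mechanism of Kakutani's theorem on product measures \cite{Kak}. Jumps along a flat piece of boundary were used in \cite{RV} to limit interior regularity.

For $s>1/4$, neither the Harnack inequality nor the smoothness of $\A$ is available. We first treat periodic graphs with small slope. There we compare the solution with its horizontal translates, and bound the entropy of $P_u$ along the heat flow. The use of a square function of the heat extension goes back to Fefferman, Kenig and Pipher \cite{FKP}. A stopping time argument, in the style of the corona decompositions of David and Semmes \cite{DS}, then removes the smallness assumption.

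We will use the following results. We write $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{thm}[{\cite[Theorems 1.1, 4.1 and 1.2]{RS-stable}}]\label{known}
Let $L$ be as in Section \ref{ass}, and let $0<\beta<2s$ and $0<\gamma<\min\{2s,1\}$.
\begin{itemize}
\item[(a)] If $Lw=F$ in $B_R(x)$, then for $|z|\le R$
\begin{equation}\label{int}
|w(x+z)-w(x)|\le C\Bigl(\frac{|z|}R\Bigr)^\gamma\Bigl(\sup_{\zeta\in\R^n}\frac{|w(x+R\zeta)|}{\la\zeta\ra^\beta}+R^{2s}\sup_{B_R(x)}|F|\Bigr).
\end{equation}
\item[(b)] If $Lw=0$ in $\{x\cdot\nu<0\}$, $w=0$ elsewhere, and $|w|\le C\la x\ra^\beta$, then $w=c\,(x\cdot\nu)_-^s$.
\item[(c)] If $\Omega$ is bounded and $C^{1,1}$, then bounded solutions of \eqref{eq} satisfy $u/d^s\in C^{s/2}(\overline\Omega)$.
\end{itemize}
\end{thm}

The form \eqref{int} follows from the estimate for bounded functions by truncation. By duality, it also holds for functions with values in a Hilbert space. We use freely the comparison principle, and the fact that $L(R^2-|x|^2)_+^s$ is a positive constant in $B_R$.

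In Section \ref{sec2} we construct $P_u$ and prove Theorem \ref{struct}. Section \ref{sec3} contains an estimate for Lipschitz functions, which is applied in Section \ref{sec4} to graphs with small slope. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec5}, and Theorem \ref{counter} in Section \ref{sec6}. The last section depends only on Section \ref{sec2}.

\section{The boundary measure and proof of Theorem \ref{struct}}\label{sec2}

In this section $s\in(0,1)$. We put $\bar s=\max\{s,\frac12\}$, fix $b\in((\frac12-s)_+,\frac12)$, and write $\E(v,w)=\la Lv,w\ra$ and $\E(v)=\E(v,v)$.

To include blow-ups, we allow unbounded open sets $\Omega$ that are \emph{uniformly Lipschitz}: in each ball of a fixed radius centered on $\partial\Omega$, the set is a rotated epigraph with a fixed Lipschitz constant. A vector $e$ is \emph{inward} in an open set $U$ if $(\Omega\cap U)+\varepsilon e\subset\Omega$ for all small $\varepsilon>0$. Near any point, the inward vectors span $\R^n$.

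We call $u\in H^s_\loc(\R^n)$ a \emph{solution of size $\Lambda$} if it solves \eqref{eq} with
\[|u(x)|\le\Lambda\la x\ra^{3s/2},\qquad\|f\|_{W^{1,\infty}(\R^n\times\R)}\le\Lambda.\]
The solutions of Section \ref{ass} are of this kind, after truncating and extending $f$. Constants in this section depend on $L$, $\Lambda$, and the Lipschitz character of $\Omega$. We set
\[g=f(x,u)\one_\Omega,\qquad\cN(x)=\one_{\R^n\setminus\Omega}(x)\int u(x+z)K(dz).\]

The first lemma uses one-sided difference quotients, as in \cite{Sav,BN}.

\begin{lem}\label{reg}
Let $u$ be a solution of size $\Lambda$. Then
\begin{equation}\label{Ha}
\|u\|_{H^a(B_1(y))}\le C_a\la y\ra^{3s/2}\qquad\text{for all }y\in\R^n\text{ and }a<s+\tfrac12.
\end{equation}
Moreover, $g\in H^b_\loc$ with uniform bounds, $\cN\in L^1_\loc$, and $Lu=g-\cN$ in $\R^n$.
\end{lem}

\begin{proof}
Let $\alpha=(2s-1)_+$. We have $|\A(\xi)-\A(\xi')|\le C\la\xi-\xi'\ra^2\la\xi\ra^\alpha$, and therefore
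\begin{equation}\label{comm}
[L,\chi]:H^a\to H^{a-\alpha}\qquad\text{for all }\chi\in C_c^\infty,\ a\in\R.
\end{equation}
Let $\chi$ be supported in a small ball $B\ni y$, and let $\tilde\chi\in C_c^\infty$ equal $1$ in $2B$. Then $w=\chi u$ satisfies
\begin{equation}\label{local}
Lw=\chi Lu+G,\qquad G=[L,\chi](\tilde\chi u)-\chi L\bigl((1-\tilde\chi)u\bigr).
\end{equation}
The last term is $\chi$ times an integral of translates of $(1-\tilde\chi)u$ over $|z|\ge c$. Hence, if \eqref{Ha} holds for some $a\in[0,1]$, then $F=\chi f(x,u)+G$ satisfies $\|F\|_{H^{a-\alpha}}\le C\la y\ra^{3s/2}$, and $Lw=F$ in $\Omega$.

The estimate \eqref{Ha} is clear for $a=0$, and testing with $w$ gives it for $a=s$. Suppose it holds for some $a\in[s,1]$. If $e$ is inward in $2B$, then $w_-=w(\cdot-\varepsilon e)$ vanishes outside $\Omega$, and
\[\E(w-w_-)=2\E(w,w-w_-)=2\la F,w-w_-\ra\le C\varepsilon^{\min\{1,2a-\alpha\}}\|F\|_{H^{a-\alpha}}\|w\|_{H^a}.\]
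This gives \eqref{Ha} for all exponents below $\min\{s+\frac12,\,a+s-\frac\alpha2\}$. Since $s>\alpha/2$, we reach $a=\bar s=(1+\alpha)/2$ in finitely many steps, and one more step proves \eqref{Ha}. Both $f(x,u)$ and $\one_\Omega$ lie in the algebra $H^b_\loc\cap L^\infty$, so $g$ does too.

In $\{d\le\varepsilon\}$, the function $u$ locally coincides with a second difference of $u$ with outward step $C\varepsilon$. By \eqref{Ha} and Cauchy--Schwarz, $\|u\|_{L^1(B\cap\{d\le\varepsilon\})}\le C_B\varepsilon^{a+1/2}$. Choosing $a+\frac12>2s$, we get $\cN\in L^1_\loc$.

The identity $Lu=g-\cN$ is clear away from $\partial\Omega$. By \eqref{Ha}, $Lu\in H^{-b'}_\loc$ for some $b'<\frac12$. Every test function is the limit, in $H^{b'}$ and boundedly almost everywhere, of test functions vanishing near $\partial\Omega$. So the identity holds in $\R^n$.
\end{proof}

We can now define the boundary measure. Let $D_\varepsilon u=\frac1{2\varepsilon}\{u(\cdot+\varepsilon e)-u(\cdot-\varepsilon e)\}$, and set
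\begin{equation}\label{defP}
e\cdot P_u(\psi)=\lim_{\varepsilon\downarrow0}\,2\int\psi\,\cN\,D_\varepsilon u\,dx,\qquad\psi\in C_c^\infty(\R^n).
\end{equation}
A related use of one-sided deformations, for the fractional $p$-Laplacian, appears in \cite{Ort}.

\begin{lem}\label{P}
The limit \eqref{defP} exists and defines an $\R^n$-valued measure $P_u$ on $\partial\Omega$, with $|P_u|(B_R)\le C_R$. If $e$ is inward in $U$, then $e\cdot P_u\ge0$ in $U$.
\end{lem}

\begin{proof}
Let $v=\tilde\chi u$, where $\tilde\chi\in C_c^\infty$ equals $1$ near the support of $\psi$. By mollification, the integral in \eqref{defP} is the $H^{-s}$--$H^s$ pairing of $g-Lu$ with $\psi D_\varepsilon u$. Since $D_\varepsilon$ is antisymmetric and commutes with $L$,
\[2\la Lv,\psi D_\varepsilon v\ra=\la v,[L,\psi]D_\varepsilon v\ra-\la v,[D_\varepsilon,\psi]Lv\ra.\]
By \eqref{comm}, this converges to
\[\mathcal B_{\psi,e}(v)=\la v,[L,\psi]\partial_ev\ra-\la Lv,v\,\partial_e\psi\ra,\]
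which is a continuous quadratic form on $H^{\bar s}$. Also, $L(u-v)\in H^b$ near the support of $\psi$, and $D_\varepsilon u\to\partial_eu$ in $H^{-b}_\loc$. Thus
\begin{equation}\label{formP}
e\cdot P_u(\psi)=2\la g-L(u-v),\psi\,\partial_eu\ra-\mathcal B_{\psi,e}(v).
\end{equation}
This is linear in $e$, and it is a distribution with uniform bounds. By \eqref{defP}, it is supported on $\partial\Omega$.

Now let $e$ be inward in $U$, $\chi\in C_c^\infty(U)$, $w=\chi u$, and $w_\pm=w(\cdot\pm\varepsilon e)$. By \eqref{local},
\[0\le\frac1\varepsilon\E(w-w_-)=\frac1\varepsilon\la\chi g+G,\,2w-w_+-w_-\ra+\frac1\varepsilon\int\chi\cN w_+\,dx.\]
The first term on the right tends to zero, because $\chi g+G\in H^b$ and $w\in H^{1-b}$. In the second, the integrand is supported in a strip of width $C\varepsilon$, so we may replace $\chi(\cdot+\varepsilon e)$ by $\chi$ with an error $o(1)$. Hence $e\cdot P_u(\chi^2)\ge0$. It follows that $e\cdot P_u$ is a nonnegative measure in $U$. As the inward vectors span $\R^n$, the lemma is proved.
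\end{proof}

\begin{lem}\label{comp}
Let $u_j$ be solutions of size $\Lambda$ in sets $\Omega_j$ with a common Lipschitz character. Assume that $f_j\to f$ locally uniformly, and that $\Omega_j\to\Omega$, with locally uniform convergence of the graphs. Then, along a subsequence:
\begin{itemize}
\item[(a)] $u_j$ converges to a solution $u$, in $H^a_\loc$ for $a<s+\frac12$ and locally uniformly in $\Omega$. Moreover $P_{u_j}\rightharpoonup P_u$.
\item[(b)] If $u$ is continuous in $\R^n$, then $u_j\to u$ locally uniformly in $\R^n$.
\item[(c)] If $f=0$ and $\Omega=\{x\cdot\nu<0\}$, then for some $c\in\R$
\[u=c\,(x\cdot\nu)_-^s,\qquad P_u=-\Gamma(1+s)^2\A(\nu)\,c^2\,\nu\,\sigma.\]
\end{itemize}
\end{lem}

\begin{proof}
The compactness in (a) follows from \eqref{Ha} and \eqref{int}. In the first term of \eqref{formP}, one factor converges weakly in $H^b_\loc$ and the other strongly in $H^{-b}$. The second term converges since $\bar s<s+\frac12$.

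For (b), note that $Lu_j\in L^1_\loc$ and $u_j\cN_j=0$. Kato's inequality then gives $L|u_j|\le\Lambda$ in $\R^n$. Hence $|u_j|\le p_\tau*|u_j|+\Lambda\tau$, where $p_\tau$ is the heat kernel of $L$. This kernel is bounded and has moments of all orders below $2s$. Letting $j\to\infty$ and then $\tau\to0$, we find $\limsup_j\sup_E|u_j|\le\sup_E|u|$ for every compact set $E$. Taking for $E$ thin neighborhoods of bounded pieces of $\partial\Omega$ proves (b).

In (c), the form of $u$ is given by Theorem \ref{known}(b). On functions of $y=x\cdot\nu$, the operator $L$ acts as $\A(\nu)(-\partial_{yy})^s$. So, for $y>0$,
\[\cN=c\A(\nu)\frac{\Gamma(1+2s)\sin(\pi s)}\pi\int_0^\infty\frac{t^s\,dt}{(t+y)^{1+2s}}=c\A(\nu)\frac{\Gamma(1+s)}{\Gamma(1-s)}\,y^{-s}.\]
We insert this in \eqref{defP}, and use $\frac1\varepsilon\int_0^\varepsilon y^{-s}(\varepsilon-y)^sdy=\Gamma(1-s)\Gamma(1+s)$.
\end{proof}

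\begin{proof}[Proof of Theorem \ref{struct}]
\emph{Step 1.} We use \eqref{formP} with $v=u$, and with $\psi$ equal to $1$ or to $x_i$ near $\overline\Omega$. For smooth $v$ supported near $\overline\Omega$ we have $\mathcal B_{\psi,e}(v)=2\la Lv,\psi\partial_ev\ra$. Translation invariance and scaling then give $\mathcal B_{1,e}(v)=0$ and $\sum_i\mathcal B_{x_i,e_i}(v)=(2s-n)\E(v)$. By density the same holds for $u$. Therefore the left hand sides of \eqref{Poh1} and \eqref{Poh2} equal $\frac12\int x\cdot dP_u$ and $\frac12\int e\cdot dP_u$.

We define $\cD_u$ as the singular part of $P_u$ with respect to $\sigma$.

\emph{Step 2.} Given $x_0\in\partial\Omega$ and $r\le1\le\Theta$, let $u_{r,\Theta}(x)=u(x_0+rx)/(\Theta r^s)$. The nonlinearity of the rescaled equation tends to zero in $W^{1,\infty}$ as $r\to0$, and
\begin{equation}\label{scale}
P_{u_{r,\Theta}}(E)=\Theta^{-2}r^{1-n}P_u(x_0+rE).
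\end{equation}
Let $\Theta(r)=r^{-s}\sup_{B_r(x_0)}|u|$. If this is bounded, the functions $u_{r,1}$ have bounded size. If it is not, we choose $r_j\to0$ with $\Theta(r_j)\ge\frac12\sup_{r\ge r_j}\Theta(r)\to\infty$. Then $u_j=u_{r_j,\Theta(r_j)}$ satisfies
\begin{equation}\label{good}
\sup_{B_1}|u_j|=1,\qquad\sup_{B_R}|u_j|\le2R^s\quad\text{for }R\ge1.
\end{equation}

At $\sigma$-almost every $x_0$, the boundary has a tangent plane, and $r^{1-n}P_u(x_0+r\,\cdot)$ converges weakly to $\frac{dP_u}{d\sigma}(x_0)$ times the surface measure of that plane. Fix such a point. If $\Theta(r)$ were unbounded, then $P_{u_j}\rightharpoonup0$ by \eqref{scale}. Lemma \ref{comp} would give $u_j\to0$ locally uniformly, against \eqref{good}.

So $\Theta(r)$ is bounded. By Lemma \ref{comp}, every limit of $u_{r,1}$ has the form $c\,(x\cdot\nu)_-^s$, with
\begin{equation}\label{dens}
\frac{dP_u}{d\sigma}(x_0)=-\Gamma(1+s)^2\A(\nu)\,c^2\,\nu.
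\end{equation}
This leaves at most two values of $c$. Only one occurs, because $u_{r,1}(-\nu)$ is continuous in $r$. Since $d(x_0+rx)/r\to(x\cdot\nu)_-$, the quotient $u/d^s$ has nontangential limit $c$ at $x_0$. As $P_u$ is finite, this limit is in $L^2(\partial\Omega)$, and the identities follow from Step 1.

\emph{Step 3.} At $|\cD_u|$-almost every point, $r^{1-n}|P_u|(B_r(x_0))\to\infty$. By \eqref{scale} and Lemma \ref{P}, $\Theta(r)$ is unbounded at such points. In particular $\cD_u=0$ if $|u|\le Cd^s$. This bound holds in $C^{1,\alpha}$ domains by \cite[Corollary 1.3]{DRSV}. In convex domains it follows by comparison with $C(t(R-t))_+^s$, where $t$ is the signed distance to a supporting hyperplane.
\end{proof}

\section{A Carleson estimate for Lipschitz functions}\label{sec3}

In this section and the next two, $s>\frac14$. This is exactly the condition under which we can fix $\gamma$ with
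\begin{equation}\label{gamma}
\bar s=\max\{s,\tfrac12\}<\gamma<\min\{2s,1\}.
\end{equation}

Let $\phi:\R^{n-1}\to\R$ satisfy $|\nabla\phi|\le\delta\le1$. Fix $y\in\R^{n-1}$ with $|y|\le1$. At scale $r>0$ we write $F^+(x')=F(x'+ry)$ for any function $F$. Given $\zeta=(\zeta',\zeta_n)\in\R^n$, define
\begin{equation}\label{defb}
q=\zeta_n-\frac{\phi(x'+r\zeta')-\phi(x')}r,\qquad b=|q^+-q|,\qquad\tilde b=\Bigl|\int_q^{q^+}\max\{1,|a|^{\gamma-1}\}\,da\Bigr|.
\end{equation}
These are functions of $(x',r)$. We use the Carleson norm
\[\|F\|_\Car=\sup_{x_0',R}R^{1-n}\int_0^R\int_{B'_R(x_0')}|F|\,dx'\,\frac{dr}r.\]
The estimate for $b$ below is classical. The quantity $\tilde b$ accounts for jumps that are almost tangent to the graph.

\begin{lem}\label{carl}
For every $a\in(0,1)$,
\[\|b^2\|_\Car\le C_a\,\delta^2|\zeta|^{2a}\qquad\text{and}\qquad\|\tilde b^2\|_\Car\le C\delta\,|\zeta|^{2\bar s}.\]
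\end{lem}

\begin{proof}
For $\kappa=2^{-j}$, $j\ge0$, let $b_\kappa=b\,\one_{\{|q|,|q^+|\le\kappa\}}$. We prove the first estimate together with
\begin{equation}\label{bk}
\|b_\kappa^2\|_\Car\le C\delta\,|\zeta|\,\kappa\log(2/\kappa).
\end{equation}
By scaling we take $R=1$ and $x_0'=0$. Since $b\le2\delta$ and $b_\kappa\le2\kappa$, the scales $1/\la\zeta\ra<r<1$ contribute at most $C\delta^2\log\la\zeta\ra$ and $C\delta\kappa\log\la\zeta\ra$, respectively. The other scales only involve $\phi$ in $B'_3$. So we may assume that $\phi$ is supported in $B_4'$, and we integrate over all $x'$ and $r$. Plancherel's theorem and the inequality
\begin{equation}\label{elem}
\int_0^\infty\min\{1,Ar\}^2\min\{1,Br\}^2\,\frac{dr}{r^3}\le C_aA^{2a}B^{2-2a}
\end{equation}
give the estimate for $b$.

Let $\mathsf A^vF=\int_0^1F(\cdot+\tau v)\,d\tau$. Then $q=\mathsf A^{r\zeta'}q_0$, where $q_0=\zeta_n-\zeta'\cdot\nabla\phi$. Put $\tilde q=\mathsf A^{\kappa ry}q$. We have $|\tilde q-q|\le C\kappa$, and \eqref{elem} with $a=\frac12$ gives
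\[\iint|\tilde q-q|^2\,dx'\,\frac{dr}r\le C\delta^2\kappa|\zeta|.\]
It is thus enough to prove \eqref{bk} for $|\tilde q^+-\tilde q|\,\one_{\{|\tilde q|,|\tilde q^+|\le C_0\kappa\}}$.

Let $B$ be the even convex function with $B(0)=0$ and $B''=\one_{[-C_0\kappa,C_0\kappa]}$, and set
\[\Phi(F)=\int\bigl(B(F)-B(\zeta_n)\bigr)dx',\qquad\Psi(r)=\Phi(\mathsf A^{ry}\mathsf A^{r\zeta'}q_0).\]
Then $|\Psi|\le C\kappa\delta|\zeta|$. By Jensen's inequality, $\Phi$ does not increase when $F$ is replaced by an average of its translates. For integer $k\ge1$, the function $\mathsf A^{kv}F$ is an average of translates of $\mathsf A^vF$. Consequently
\[\frac18\int|\tilde q^+-\tilde q|^2\one_{\{|\tilde q|,|\tilde q^+|\le C_0\kappa\}}\,dx'\le\Phi(\tilde q)-\Phi\Bigl(\frac{\tilde q+\tilde q^+}2\Bigr)\le\Psi(\kappa r)-\Psi(2r).\]
The integral of the right side against $dr/r$ telescopes, and is at most $2\log(2/\kappa)\sup|\Psi|$. This proves \eqref{bk}.

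Finally, $\tilde b^2\le Cb^2+C\sum_\kappa\kappa^{2\gamma-2}b_\kappa^2$. Choose $\vartheta\in(2-2\gamma,2-2\bar s)$, and then $a\in(0,1)$ with $2a(1-\vartheta)+\vartheta=2\bar s$. The two estimates above give
\[\|b_\kappa^2\|_\Car\le C\delta|\zeta|^{2\bar s}\bigl(\kappa\log(2/\kappa)\bigr)^\vartheta,\]
and the sum in $\kappa$ converges.
\end{proof}

\section{Graphs with small slope}\label{sec4}

Let $\T=\R^{n-1}/2\mathbb Z^{n-1}$, and let $\phi:\T\to\R$ satisfy $\phi(0)=0$ and $|\nabla\phi|\le\delta$. We write $t=x_n-\phi(x')$. Fix $g_0\in C_c^\infty(-4,4)$ with $0\le g_0\le1$ and $g_0=1$ on $[-3,3]$. Let $u\in H^s(\T\times\R)$ be the solution of
\begin{equation}\label{model}
Lu+u=g_0(t)\quad\text{in }\{t>0\},\qquad u=0\quad\text{in }\{t\le0\}.
\end{equation}
By comparison, $0\le u\le1$ and $u\le(L+1)^{-1}\one_{\{|x_n|<5\}}$. So $u$ is bounded in $L^1\cap L^\infty$ on vertical lines, and it is a solution in the sense of Section \ref{sec2}. Let $m\ge0$ be the projection of $e_n\cdot P_u$ to $\T$. Our goal is the following.

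\begin{prop}\label{entropy}
There are $\delta_0>0$ and $C$, depending only on $L$, such that if $\delta\le\delta_0$ then $m$ is absolutely continuous and $\int_\T m\log^+m\,dx'\le C$.
\end{prop}

We regard functions as depending on $(x',t)$. In these coordinates, translation by $z$ is
\[S_zF(x',t)=F\bigl(x'+z',\,t+z_n-\phi(x'+z')+\phi(x')\bigr).\]
It commutes with Fourier multipliers in $t$. If $\la\cdot,\cdot\ra_t$ denotes the product in $L^2(dt)$, then
\[\E(v,w)=\frac12\int\!\!\int_\T\la S_zv-v,\,S_zw-w\ra_t\,dx'\,K(dz).\]

\subsection{Estimates on vertical lines}

For $r\le1$, let $h(x',r)$ be $r^{-s}$ times the supremum of $u$ over the Euclidean ball of radius $r$ centered at the point of the graph above $x'$. For $r>1$, let $h(x',r)=1$.

\begin{lem}\label{slow}
Let $\eta\in(0,s/2)$. If $\delta$ is small enough, then the following hold, with constants depending only on $L$ and $\eta$.
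\begin{itemize}
\item[(a)] $h(x'+r\zeta',\lambda r)\le C(\lambda+\lambda^{-1}+|\zeta'|)^\eta\,h(x',r)$ for all $r,\lambda>0$ and $\zeta'$.
\item[(b)] $m(B_r'(x'))\asymp h(x',r)^2\,r^{n-1}$ for $r\le1$.
\item[(c)] $u(x',t)\ge c\,h(x',t)\,t^s$ for $0<t\le1$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|\phi|\le C_1\delta$. The functions $c\,(1-(x_n-C_1\delta-1)^2)_+^s$ and $C\min\{(x_n+C_1\delta)_+,6\}^s$ are a subsolution and a supersolution of \eqref{model}. Hence
\[c\,(t-C\delta)_+^s\le u\le C(t+C\delta)^s\qquad\text{for }0<t\le1.\]
Let $r_1$ be a small power of $2$, and let $\delta$ be much smaller than $r_1$. Then $C_0^{-1}\le h\le C_0$ for $r\ge r_1$, with $C_0$ independent of $r_1$. We claim that for all dyadic $r\le r_1$
\begin{equation}\label{ratio}
2^{-\eta/3}\le h(x',r/2)/h(x',r)\le2^{\eta/3}.
\end{equation}
Assume this at the dyadic scales in $(r,r_1]$. Rescale $u$ at scale $r$ around the boundary point, and normalize it to have supremum $1$ in $B_1$. The resulting function is bounded by $CC_0^2\la x\ra^{3s/2}$, and its nonlinearity has norm at most $Cr_1^{s/2}$.

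By Lemma \ref{comp}, if $r_1$ and $\delta$ are small, this function is uniformly close to $(x_n)_+^s$ in $B_2$, and its boundary measure is weakly close to that of $(x_n)_+^s$. This gives \eqref{ratio}, as well as (b) and (c) at the scales in $[r/2,r]$. For scales in $[r_1,1]$, (b) follows by covering and (c) from the lower barrier. Part (a) follows from \eqref{ratio}, by comparing the two points at the scale $r(1+|\zeta'|)$.
\end{proof}

From now on $\eta>0$ is small, depending only on $s$ and $\gamma$, and $\delta$ is such that Lemma \ref{slow} applies. No constant depends on $\delta$.

Let $\Delta_\rho F=F(x',t+\rho)-F(x',t)$, and let $\tau$ be the frequency dual to $t$. We denote by $|F|_\rho(x')$ the $L^2(dt)$ norm of the part of $F(x',\cdot)$ with frequencies $\frac12\le\rho|\tau|<1$.

\begin{lem}\label{lines}
For all $x'$ and $\rho>0$, with $h_\rho=h(x',\rho)\,\rho^{s+1/2}$, we have
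\begin{align}
\|\Delta_\rho^2u(x',\cdot)\|_{L^2(\R)}&\le Ch_\rho,\label{l1}\\
\|\Delta_\rho^3u(x',\cdot)\|_{L^2(2R,\infty)}&\le C(\rho/R)^\gamma h_\rho\qquad\text{if }\rho\le R\le1,\label{l2}\\
|S_zu-u|_\rho(x')&\le C(|z|/\rho)^\gamma h_\rho\qquad\text{if }|z|\le\rho.\label{l3}
\end{align}
\end{lem}

\begin{proof}
For a function $F$ on $\R^n$, let $F^\uparrow(x)\in L^2(0,\infty)$ be the map $a\mapsto F(x+ae_n)$. Fix $\rho_0>0$, and let $\Lambda_k$ be the supremum of $\|\Delta_\rho^ku(x',\cdot)\|_{L^2}/h_\rho$ over all $x'$ and $\rho\ge\rho_0$. It is finite.

In $\{t>0\}$ we have $L(\Delta_\rho^2u)^\uparrow=(\Delta_\rho^2(g_0-u))^\uparrow$. We apply \eqref{int}, with exponent $\gamma+\eta$, in the ball of radius $R$ centered at height $t=2R$. Using Lemma \ref{slow}(a) and $\|\Delta^2_\rho g_0\|_{L^2}\le C\rho^2$, we obtain \eqref{l2} for $\rho\ge\rho_0$, with constant $C(1+\Lambda_2)$.

Now take $R=A\rho$, and on $\{t<2R\}$ bound $u$ by the definition of $h$. The range $\rho>1/A$ is trivial, so we get $\Lambda_3\le CA^{-\gamma}\Lambda_2+C_A$. On the other hand,
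\[\|\Delta_\rho^2F\|_{L^2}\le\tfrac14\|\Delta_{2\rho}^2F\|_{L^2}+\|\Delta_\rho^3F\|_{L^2}.\]
Since $s+\frac12+\eta<2$, iterating this gives $\Lambda_2\le C\Lambda_3$. For $A$ large we deduce $\Lambda_2\le C$, uniformly in $\rho_0$. This proves \eqref{l1} and \eqref{l2}.

For \eqref{l3}, let $QF=\frac1\rho\int_0^\rho\Delta_\rho^2F(x',t+a)\,da$. The multiplier of $Q$ is bounded away from zero for $\frac12\le\rho|\tau|\le1$, and $Qu=0$ for $t<-3\rho$. So it suffices to apply \eqref{int} to $(Qu)^\uparrow$, in the ball of radius $\rho$ centered at height $t=-5\rho$. In view of \eqref{l1}, we only need
\[\|Q(g_0\one_{\{t>0\}}-u-\cN)\|_{L^2(-7\rho,\infty)}\le Ch(x',\rho)\,\rho^{1/2-s}.\]
By Lemma \ref{slow}(a), $\cN\le Ch(x',|t|)|t|^{-s}$. Thus $Q\cN$ is bounded by $Ch(x',\rho)\rho^{-s}$ on $(-7\rho,0)$, and it vanishes for $t>0$. For $\rho\le1$, the other two terms are at most $C\rho^{1/2}$ and $Ch_\rho$. For $\rho>1$ they are at most $C\rho^{-1/2}$, by the $L^1$ bound on vertical lines.
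\end{proof}

\subsection{Horizontal differences}

Fix $|y|\le1$ and $r_0\in(0,1)$, and let $r\in[r_0,1]$. We write
\[z=r\zeta,\qquad\rho=\lambda r\quad(\lambda\in2^{\mathbb Z}),\qquad\omega=\min\{1,|\zeta|/\lambda\},\qquad h=h(x',r).\]
Note that $K(dz)=r^{-2s}K(d\zeta)$, and that
\begin{equation}\label{Kint}
\int\omega^p|\zeta|^aK(d\zeta)=C\lambda^{a-2s}\qquad\text{if }2s-p<a<2s.
\end{equation}
The symbol $\lesssim$ denotes an inequality up to a factor $C(\lambda+\lambda^{-1}+|\zeta|)^{3\eta}$, which comes from Lemma \ref{slow}(a). All sums in $\lambda$ and integrals in $\zeta$ below converge because of strict inequalities between exponents, so this factor is harmless for small $\eta$.

Define
\[\sq F^2=\int_{r_0}^1\int_\T F^2\,dx'\,\frac{dr}r,\qquad\cM=\int_\T\sup_{r_0\le r\le1}h(x',r)^2\,dx'<\infty.\]
By Lemma \ref{slow}(a), the last supremum is comparable to the corresponding nontangential one. Carleson's embedding theorem \cite[Chapter II, \S2]{Stein} and Lemma \ref{carl} then give
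\begin{equation}\label{embed}
\sq{hb}\le C_a(\delta\cM)^{1/2}|\zeta|^a\quad(0<a<1),\qquad\sq{h\tilde b}\le C(\delta\cM)^{1/2}|\zeta|^{\bar s}.
\end{equation}

Let $S=S_z$, and let $S^+$ and $\E^+$ be the operator and the form built from $\phi^+$ in place of $\phi$. The function $u^+(x',t)=u(x'+ry,t)$ solves \eqref{model} for the form $\E^+$. Set
\[v=u^+-u,\qquad V=Su-u,\qquad Z=(S^+-S)u^+,\]
so that $V^+-V=(Sv-v)+Z$. The operators $S$ and $S^+$ differ by a shift of length $rb$ in $t$. Lemma \ref{lines} therefore gives, pointwise in $x'$,
\begin{equation}\label{point}
|u|_\rho+|u^+|_\rho\lesssim h\rho^{s+\frac12},\qquad|V|_\rho+|V^+|_\rho\lesssim\omega^\gamma h\rho^{s+\frac12},\qquad|Z|_\rho\lesssim\frac b\lambda\,h\rho^{s+\frac12}.
\end{equation}
In the rest of this section, $\|\cdot\|$ is the norm of $L^2(\T)$. For any $F\in H^s(\T\times\R)$, Plancherel's theorem in the original coordinates yields
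\begin{equation}\label{planch}
\bigl\||F|_\rho\bigr\|\le C\rho^s\E(F)^{1/2},\qquad\bigl\||SF-F|_\rho\bigr\|\le C\omega^s\rho^s\E(F)^{1/2}.
\end{equation}

\begin{lem}\label{energy}
Let $E(r)=r^{\gamma-1}\E(|D_t|^{\gamma-1/2}v)^{1/2}$. Then $\sq E\le C(\delta\cM)^{1/2}$, and
\begin{equation}\label{vest}
\bigl\||v|_\rho\bigr\|\le C\lambda^{\gamma-1}\rho^{s+\frac12}E,\qquad\bigl\||Sv-v|_\rho\bigr\|\le C\omega^s\lambda^{\gamma-1}\rho^{s+\frac12}E.
\end{equation}
\end{lem}

\begin{proof}
The bounds \eqref{vest} follow from \eqref{planch}. To estimate $E$, we subtract the equations for $u^+$ and $u$. For every $w\in H^s$ vanishing in $\{t<0\}$,
\begin{equation}\label{diffeq}
\begin{split}
\E(v,w)+\la v,w\ra&=\E(u^+,w)-\E^+(u^+,w)\\
&=-\frac12\int\!\!\int_\T\bigl\{\la Z,Sw-w\ra_t+\la V^+,(S^+-S)w\ra_t\bigr\}\,dx'\,K(dz).
\end{split}
\end{equation}
We test with a one-sided fractional derivative of $v$. Namely, let $w=\Pi_k(D_t)v$, where
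\[\Pi_k(\tau)=\Bigl(\frac{i\tau}{1+i\tau/k}\Bigr)^{2\gamma-1}.\]
This multiplier is bounded and analytic in the lower half-plane, so $w$ vanishes for $t<0$. Since $0<2\gamma-1<1$, we have $\mathrm{Re}\,\Pi_k\ge c|\Pi_k|$ and $|\Pi_k|\le|\tau|^{2\gamma-1}$.

Hence the left side of \eqref{diffeq} is at least $cE_k^2$, where $E_k^2=\E(|\Pi_k|^{1/2}v)<\infty$. By \eqref{planch},
\[\omega^s\bigl\||w|_\rho\bigr\|+\bigl\||Sw-w|_\rho\bigr\|\le C\omega^s\rho^{s+\frac12-\gamma}E_k.\]
Also $|(S^+-S)w|_\rho(x')\le\lambda^{-1}b\,|w|_\rho(x'+z')$. We split the right side of \eqref{diffeq} into frequency bands, and use \eqref{point} and $\omega^\gamma\le\omega^s$. Dividing by $E_k$ and letting $k\to\infty$, we find
\[E(r)\lesssim\sum_\lambda\lambda^{2s-\gamma}\int\omega^s\,\|hb\|\,K(d\zeta).\]
By \eqref{embed} and \eqref{Kint}, the term with index $\lambda$ has norm $\sq\cdot$ at most $C(\delta\cM)^{1/2}\lambda^{a-\gamma}$, for any $a$ with $s<a<\min\{2s,1\}$. By \eqref{gamma}, we can take $a>\gamma$ for $\lambda\le1$ and $a<\gamma$ for $\lambda>1$. The sum then converges.
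\end{proof}

Let $T=\partial_t-\partial_t(1+r\partial_t)^{-1}$, and let $T_0$ be its symmetric part. Their symbols are
\[T(\tau)=\frac{-r\tau^2}{1+ir\tau},\qquad T_0(\tau)=\frac{-r\tau^2}{1+r^2\tau^2}.\]
When $\rho|\tau|\asymp1$, we have
\begin{equation}\label{Tsize}
|T|\le C\rho^{-1}\min\{1,\lambda^{-1}\},\qquad|T_0|\le Cr^{-1}\min\{1,\lambda^{-2}\}.
\end{equation}

\begin{lem}\label{tangent}
We have $|\la Z,Tu^+\ra_t|\lesssim r^{2s}h^2\,\tilde b$.
\end{lem}

\begin{proof}
Let $u_1=u^+(x'+z',\cdot)$, $u_2=u^+(x',\cdot)$, and $J(a)=\la u_1(\cdot+a),Tu_2\ra_t$. Then $\la Z,Tu^+\ra_t=J(rq^+)-J(rq)$.

Consider $c_\rho(a)=\la\Delta_\rho^3u_1(\cdot+a),\Delta_\rho^3u_2\ra_t$. Each $\Delta_\rho^3u_i$ vanishes below $-3\rho$. So if $|a|\ge10\rho$, one of the two factors is evaluated only at heights above $|a|/2$. By \eqref{l1} and \eqref{l2},
\[|c_\rho(a)|\lesssim h^2\rho^{2s+1}\bigl(1+\min\{|a|,r\}/\rho\bigr)^{-\gamma}.\]
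Decompose $J=\sum_\lambda J_\rho$ with smooth cutoffs to $\frac12\le\rho|\tau|\le2$. There $|e^{i\rho\tau}-1|^6$ is bounded below. Thus $J_\rho'$ is the convolution of $c_\rho$ with a kernel bounded by $C\rho^{-3}\min\{1,\lambda^{-1}\}\la a/\rho\ra^{-3}$, and
\[|J_\rho'(a)|\lesssim h^2\rho^{2s-1}\min\{1,\lambda^{-1}\}\bigl(1+\min\{|a|,r\}/\rho\bigr)^{-\gamma}.\]
For $\lambda>1$ this is at most $h^2r^{2s-1}\lambda^{2s-2}$. For $\lambda\le1$ we use $\gamma>1-\gamma$ to bound it by $h^2r^{2s-1}\lambda^{2s-\gamma}\max\{1,|a/r|^{\gamma-1}\}$. We sum in $\lambda$ and integrate from $rq$ to $rq^+$.
\end{proof}

Let $m_r=\varphi_r*m$, where $\varphi_r$ is the Gaussian of variance $r^2$ in $\R^{n-1}$.

\begin{lem}\label{mdiff}
Uniformly in $|y|\le1$, we have $\sq{(m_r^+-m_r)/h}\le C(\delta\cM)^{1/2}$.
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that for $\psi\in C^\infty(\T)$
\begin{equation}\label{mform}
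\int_\T\psi\,dm=\int_\T\psi\,I\,dx'-\int\!\!\int_\T\Bigl\{\psi(x'+z')I_0+\bigl(\psi(x'+z')-\psi(x')\bigr)I_1\Bigr\}dx'\,K(dz),
\end{equation}
where
\[I=2\la g_0,Tu\ra_t-2\la u,T_0u\ra_t,\qquad I_0=\la V,T_0V\ra_t,\qquad I_1=\la V,Tu\ra_t.\]

Let $T^\varepsilon=D_\varepsilon-\partial_t(1+r\partial_t)^{-1}$, with $D_\varepsilon$ taken in the direction $e_n$. The function $\partial_t(1+r\partial_t)^{-1}u$ belongs to $H^s$ and vanishes for $t<0$, so it is annihilated by $\cN$. Hence
\[\int_\T\psi\,dm=\lim_{\varepsilon\downarrow0}2\la g_0\one_{\{t>0\}}-u-Lu,\ \psi T^\varepsilon u\ra.\]
The symmetric part of $T^\varepsilon$ is $T_0$, and
\[S(\psi T^\varepsilon u)-\psi T^\varepsilon u=\psi(x'+z')T^\varepsilon V+\bigl(\psi(x'+z')-\psi(x')\bigr)T^\varepsilon u.\]
This gives \eqref{mform}, provided we can pass to the limit. The indicator of $\{t>0\}$ can be dropped because $u\to0$ as $t\to0$. Since $|T^\varepsilon|\le2|\tau|$, Lemma \ref{lines} bounds the contribution of a band $\rho\le1$ to the term with $I_1$ by $C\rho^{\gamma-2\eta}$. The bands $\rho>1$ are controlled by $\|V\|_{L^2}\le C\min\{1,|z|\}^s$. So dominated convergence applies.

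\emph{Step 2.} We take for $\psi$ the periodized translates of $\varphi_r$. Young's inequality and Lemma \ref{slow}(a) give
\[\Bigl\|\frac{m_r^+-m_r}h\Bigr\|\lesssim\Bigl\|\frac{I^+-I}h\Bigr\|+r^{-2s}\int\Bigl\{\Bigl\|\frac{I_0^+-I_0}h\Bigr\|+\min\{1,|\zeta|\}\Bigl\|\frac{I_1^+-I_1}h\Bigr\|\Bigr\}K(d\zeta).\]
We show that each of the three terms has norm $\sq\cdot$ at most $C(\delta\cM)^{1/2}$.

First, $I^+-I=2\la g_0,Tv\ra_t-2\la u+u^+,T_0v\ra_t$. By \eqref{l1}, the $L^1$ bound on vertical lines, and \eqref{vest},
\[\|I^+-I\|\le C\sum_\rho\min\{\rho^{s+\frac12-\eta},\rho^{-\frac12}\}\,\rho^{s+\gamma-\frac32}\,r^{1-\gamma}E\le Cr^{1-\gamma}E.\]
Here we used $2s+\gamma>1$. Since $h\ge cr^\eta$, the first term is at most $CE$.

Second, $I_0^+-I_0=\la V+V^+,\,T_0(Sv-v+Z)\ra_t$. By \eqref{point}, \eqref{vest} and \eqref{Tsize},
\[r^{-2s}\Bigl\|\frac{I_0^+-I_0}h\Bigr\|\lesssim\sum_\lambda\min\{1,\lambda^{-2}\}\,\lambda^{2s}\bigl(\omega^{\gamma+s}\lambda^\gamma E+\omega^\gamma\|hb\|\bigr).\]
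We integrate in $\zeta$, using Lemma \ref{energy}, \eqref{embed} with $a=\gamma$, and \eqref{Kint}. What remains is the convergent sum $\sum_\lambda\min\{1,\lambda^{-2}\}\lambda^\gamma$.

Third, $I_1^+-I_1=\la Sv-v,Tu^+\ra_t+\la V,Tv\ra_t+\la Z,Tu^+\ra_t$. The same estimates and Lemma \ref{tangent} give
\[r^{-2s}\Bigl\|\frac{I_1^+-I_1}h\Bigr\|\lesssim\sum_\lambda\min\{1,\lambda^{-1}\}\,\lambda^{2s+\gamma-1}\omega^sE+\|h\tilde b\|.\]
In the sum we use $\min\{1,|\zeta|\}\le|\zeta|^\gamma$ and \eqref{Kint}. This leaves $\sum_\lambda\min\{1,\lambda^{-1}\}\lambda^{2\gamma-1}$, which converges because $\frac12<\gamma<1$. For the last term we use \eqref{embed}. The integral $\int\min\{1,|\zeta|\}|\zeta|^{\bar s}K(d\zeta)$ converges because $2s-1<\bar s<2s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
By telescoping and Lemma \ref{slow}(a), Lemma \ref{mdiff} holds for all $y$, with a constant that grows polynomially in $|y|$. Since
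\[r\nabla m_{\sqrt2r}(x')=\int y\,\varphi_1(y)\bigl(m_r(x'+ry)-m_r(x')\bigr)dy,\]
we get $\sq{r|\nabla m_{\sqrt2r}|/h}^2\le C\delta\cM$. By Lemma \ref{slow}(b), $h^2\le Cm_{\sqrt2r}$. Also
\[\frac d{dr}\int_\T m_r\log m_r\,dx'=-\frac1r\int_\T\frac{|r\nabla m_r|^2}{m_r}\,dx'.\]
Thus $\bar m=m_{\sqrt2r_0}$ satisfies $\int\bar m\log^+\bar m\le C+C\delta\cM$.

For $r\ge r_0$, the function $m_{\sqrt2r}$ is bounded by the Hardy--Littlewood maximal function of $\bar m$. The $L\log L$ maximal inequality gives $\cM\le C+C\int\bar m\log^+\bar m$. For small $\delta$ we conclude that $\int\bar m\log^+\bar m\le C$, uniformly in $r_0$. The proposition follows as $r_0\to0$.
\end{proof}

\section{General Lipschitz domains and proof of Theorem \ref{main}}\label{sec5}

In this section, a \emph{supersolution} in an open set $U$ is a bounded function $u\in H^s_\loc(\R^n)$ that is nonnegative in $\R^n$, continuous in $U$, and satisfies $Lu\ge0$ in $U$. The following lemma takes the place of the Harnack inequality.

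\begin{lem}\label{chain}
Let $0<a<\frac12$. If $u$ is a supersolution in $B_1$ and $u\ge1$ in $B_a$, then $u\ge c(a,L)>0$ in $B_{3/4}$.
\end{lem}

\begin{proof}
Let $G=e^{-k|x|^2}$. For $|x|\ge a$ and $k$ large,
\[-\frac{LG(x)}{G(x)}=\int\bigl(e^{-k|z|^2}\cosh(2k\,x\cdot z)-1\bigr)K(dz)\ge c\,a^2k^{2s}-Ck^s\ge0.\]
So $(G-e^{-k})_+$ is a subsolution in $B_1\setminus\overline{B_a}$, and it lies below $u$.
\end{proof}

Let $\phi$ be $M$-Lipschitz with $\phi(0)=0$, let $t=x_n-\phi(x')$, and let $Q_0=[0,1)^{n-1}$. For a dyadic cube $Q\subset Q_0$ of side $\ell=\ell(Q)$, put
\[H(Q)=\ell^{-s}\inf\{u:\ x'\in Q,\ \ell/2\le t\le\ell\}.\]

\begin{prop}\label{hopf}
There are $R_0$, $C$ and $c>0$, depending only on $L$ and $M$, with the following property. If $u$ is a supersolution in $\{t>0\}\cap B_{R_0}$, then there is a function $k\ge0$ with $\int_{Q_0}k\le C$ such that
\[\inf_{Q\ni x'}H(Q)\ge c^{k(x')}H(Q_0)\qquad\text{for a.e. }x'\in Q_0.\]
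\end{prop}

\begin{proof}
By Lemma \ref{chain}, applied along chains of balls, $u\ge c_aH(Q)\ell^s$ on the set where $x'\in3Q$ and $a\ell\le t\le3\ell$. In particular $H(R)\ge cH(Q)$ for each child $R$ of $Q$.

\emph{Step 1: choice of constants.} For $|p|\le M$, the shear $x_n\mapsto x_n-p\cdot x'$ turns $L$ into an operator $L_p$ of the same class, with measure $K_p$. Choose $a_p\in(0,\frac1{10})$ such that
\begin{equation}\label{jump}
K_p\bigl(\{|z|<\tfrac12,\ z_n>8a_p\}\bigr)>0.
\end{equation}
Then choose $\delta_p$, much smaller than $a_p$, such that Proposition \ref{entropy} and Lemma \ref{slow} apply to $L_p$. Finitely many balls $B'_{\delta_p/2}(p)$ cover $\{|p|\le M\}$, and we only use their centers. Let $\delta$ be a small dimensional multiple of the least of these $\delta_p$.

Let $p_Q$ be the mean of $\nabla\phi$ on $Q$. Call $Q$ \emph{flat} if the oscillation of $\phi-p_Q\cdot x'$ on $3Q$ is at most $\delta\ell(Q)$. Dorronsoro's theorem \cite{Dor} states that $\sum_{Q\subset Q_0}\beta_Q^2|Q|\le CM^2$, where $\beta_Q$ is the $L^1(3Q)$ distance from $\phi$ to the affine functions, divided by $\ell(Q)^n$. Since $\phi$ is Lipschitz, a cube with small $\beta_Q$ is flat. Hence
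\begin{equation}\label{wgl}
\sum_{Q\text{ not flat}}|Q|\le C.
\end{equation}

\emph{Step 2: stopping cubes.} Let $\varepsilon>0$ be small. The stopping cubes of $Q$ are the maximal dyadic cubes $R\subsetneq Q$ for which one of the following holds:
\begin{itemize}
\item[(i)] $Q$ or $R$ is not flat;
\item[(ii)] $|p_R-p_Q|>\delta$;
\item[(iii)] $H(R)<\varepsilon H(Q)$.
\end{itemize}
Let $\mathcal L(Q)$ consist of the stopping cubes that satisfy neither (i) nor (ii). We will show in Step 3 that
\begin{equation}\label{pack}
\sum_{R\in\mathcal L(Q)}|R|\le(1-c_0)|Q|.
\end{equation}

Let $\mathcal G$ consist of $Q_0$, its stopping cubes, their stopping cubes, and so on. By \eqref{wgl}, the cubes of type (i) in $\mathcal G$ have total measure at most $C$. Those of type (ii) have total measure at most $M^2/\delta^2$, by the orthogonality of martingale differences. We sum \eqref{pack} over finitely many generations and absorb, obtaining $\sum_{\mathcal G}|Q|\le C/c_0$. From one generation to the next, $H$ drops at most by a factor $c\,\varepsilon$. So the proposition holds with $k=\sum_{\mathcal G}\one_Q$.

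\emph{Step 3: proof of \eqref{pack}.} We may assume that $Q$ is flat and, after rescaling, that $Q=[0,1)^{n-1}$ and $H(Q)=1$. Let $F=\phi-p_Q\cdot x'$. If $R\in\mathcal L(Q)$, then $F$ oscillates at most $C\delta\ell(R')$ on $3R'$, for every dyadic $R'$ with $R\subset R'\subset Q$. So, with $C_1=C_1(n)$,
\[|F(y')-F(x')|\le C_1\delta\bigl(\ell(R)+|x'-y'|\bigr)\qquad\text{for }x'\in R,\ y'\in Q.\]
Define
\[\tilde\phi(x')=p_Q\cdot x'+\sup_{y'\in Q}\bigl\{F(y')-C_1\delta|x'-y'|\bigr\}.\]
Then $\tilde\phi\ge\phi$ in $Q$, and $\tilde\phi\le\phi+\ell(R)/4$ in each $R\in\mathcal L(Q)$.

Choose $p$ with $|p-p_Q|<\delta_p/2$, apply the corresponding shear, and write $a=a_p$. Now $\tilde\phi$ is $\delta_p$-Lipschitz. We translate vertically so that $\tilde\phi(0)=0$, and extend $\tilde\phi$ from $Q$ to $\T$ by even reflections. Then $|\tilde\phi|\le a$, and $|\phi|\le a$ in $3Q$. Let $\tilde u$ and $\tilde m$ be the solution and the measure of Section \ref{sec4} for $\tilde\phi$ and $L_p$.

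We compare $\tilde u$ with $u$ in $O=\{x'\in\mathrm{int}\,Q,\ \tilde\phi<x_n<3a\}$. Take smooth cutoffs with values in $[0,1]$ such that
\begin{align*}
\chi_1&=1\ \text{ on }\tfrac12Q\times[-2a,2a],&\mathrm{supp}\,\chi_1&\subset\mathrm{int}\,Q\times(-3a,3a),\\
\chi_2&=1\ \text{ on }2Q\times[7a,1],&\mathrm{supp}\,\chi_2&\subset3Q\times(4a,2).
\end{align*}
By \eqref{jump}, $L_p\chi_2\le-c$ in $O$. So $\tilde u-1+\chi_1+A\chi_2$ is a subsolution in $O$ for a large constant $A$. Outside $O$ it is at most $A\chi_2\le Cu$. It follows that $\tilde u\le Cu$ on $\frac12Q\times[-2a,2a]$. The same holds on $\frac12Q\times[2a,2]$, where $u\ge c$.

If $\varepsilon$ is small, each $R\in\mathcal L(Q)$ has side at most $\frac14$, so it is either contained in $\frac12Q$ or disjoint from it. In the first case, the bound $\tilde u\le Cu$ and Lemma \ref{slow} give
\[\tilde m(R)\le CH(R)^2|R|\le C\varepsilon^2|R|.\]
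On the other hand $\tilde m(\frac12Q)\ge c$. For small $\varepsilon$, the part of $\frac12Q$ not covered by $\mathcal L(Q)$ thus has $\tilde m$-measure at least $c/2$. By Proposition \ref{entropy}, its Lebesgue measure is at least $c_0>0$. This is \eqref{pack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{struct}, we must show that $\cD_u=0$. Let $w$ solve \eqref{eq} with $f\equiv1$. Then $|u|\le Cw$, and \eqref{defP} gives $|e\cdot P_u|\le C^2\,e\cdot P_w$ wherever $e$ is inward. So it suffices to treat $w$.

Suppose that $\cD_w\ne0$. By the differentiation theorem for measures, there is $x_0\in\partial\Omega$ at which
\[r^{1-n}|P_w|(B_r(x_0))\to\infty\qquad\text{and}\qquad\frac{|P_w-\cD_w|(B_r(x_0))}{|P_w|(B_r(x_0))}\to0.\]
As in the proof of Theorem \ref{struct}, $\Theta(r)$ is unbounded at $x_0$, and there are rescalings $w_j$ satisfying \eqref{good}. By Lemma \ref{P}, $|P_{w_j}|(B_R)\le C_R$. With \eqref{dens}, this implies
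\begin{equation}\label{vanish}
\int_{\partial\Omega_j\cap B_R}(w_j/d_j^s)^2\,d\sigma\to0\qquad\text{for every }R,
\end{equation}
where $\Omega_j$ is the rescaled domain and $d_j$ its distance function.

After a rotation, and along a subsequence, $\Omega_j$ converges to a Lipschitz epigraph. By \eqref{good} and Lemma \ref{comp}(b), the limit of $w_j$ is not zero. So $w_j\ge c$ on a fixed interior ball, and Lemma \ref{chain} gives $H(Q_0)\ge c$ for $w_j$ when $j$ is large. By Proposition \ref{hopf}, $w_j\ge c\,t^s\ge c\,d_j^s$ for $0<t\le1$, above a subset of $Q_0$ of measure at least $\frac12$. This contradicts \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), take uniformly bounded $u_j\in C_c^\infty(\Omega)$ converging to $u$ in $H^{1-b}$, with $b$ as in Section \ref{sec2}. Then $f(u_j)\one_\Omega\rightharpoonup f(u)\one_\Omega$ in $H^b$. Hence $\int_\Omega(x\cdot\nabla u)f(u)=-n\int_\Omega F(u)$, and (a) follows from \eqref{Poh1}.

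For (b), note that \eqref{defP} and \eqref{formP} make sense for $u\pm v$, and that $|P_{u\pm v}|\le C|P_w|$ as above. Blowing up $u$ and $v$ simultaneously shows that \eqref{dens} holds for $u\pm v$. So \eqref{Poh2} holds for both functions, and we subtract.

In (c), $u>0$ in $\Omega$ by Lemma \ref{chain}, and Proposition \ref{hopf} applies near every boundary point.
\end{proof}

\section{The counterexample}\label{sec6}

Let now $s\le\frac14$, and let $L$ be given by \eqref{cyl}. Fix a bounded, smooth, convex domain $\Omega_0$ with
\[(-1,2)^{n-1}\times(0,3)\subset\Omega_0\subset\{x_n>0\}.\]
For $\phi$ supported in $[0,1]^{n-1}$, with $0\le\phi<\frac12$ and $|\nabla\phi|\le1$, let $\Omega_\phi=\Omega_0\cap\{x_n>\phi(x')\}$. Let $u_\phi$ solve \eqref{eq} in $\Omega_\phi$ with $f\equiv1$. Let $m_\phi$ be the projection of $e_n\cdot P_{u_\phi}$ from the graph to $(-1,2)^{n-1}$.

By Lemma \ref{comp} and uniqueness, $m_{\phi_j}\rightharpoonup m_\phi$ whenever $\phi_j\to\phi$ uniformly. If $\phi$ is smooth, then $m_\phi$ has density $\Gamma(1+s)^2\A(\nu)(u_\phi/d^s)^2$. This density is continuous by Theorem \ref{known}(c), and positive by comparison with interior balls.

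We describe one step of the construction. Let $R$ be a large integer and let $N\ge10R$ be an integer. In the cell $[0,3N]^{n-1}$, consider the cubes
\[W=[N,2N]^{n-1}\qquad\text{and}\qquad W'=[N-R,2N+R]^{n-1}.\]
Let $\theta$ be smooth, with $0\le\theta\le1$, $\theta=1$ on $W$, $\theta=0$ outside $W'$, and $|\nabla\theta|\le C/R$. We call \emph{ramp cubes} the unit cubes that make up $W'\setminus W$. They occupy a fraction at most $CR/N$ of the cell.

Let $\phi$ be smooth, and let $F\subset[0,1]^{n-1}$ be a finite union of closed cubes of a grid, with $\nabla\phi=0$ on $F$. We subdivide these cubes into cells of side $3N\ell$. In each cell we add to $\phi$ the corresponding translate of $\ell\,\theta(\cdot/\ell)$, and we call the result $\phi_\ell$. Let $F_\ell$ be the union of the closed cubes of side $\ell$ in $F$ that are not ramp cubes. Then $\nabla\phi_\ell=0$ on $F_\ell$.

\begin{lem}\label{step}
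There are $c,C>0$, independent of $\phi$, $F$, $R$ and $N$, such that for all small $\ell$
\begin{align}
m_{\phi_\ell}(F_\ell)&\ge\Bigl(1-C\,\frac RN\Bigr)m_\phi(F),\label{mass}\\
\int_F\sqrt{m_{\phi_\ell}}\,dx'&\le\Bigl(1-c\,\frac{\log(N/R)}N\Bigr)\int_F\sqrt{m_\phi}\,dx'.\label{hell}
\end{align}
\end{lem}

\begin{proof}
Let $x_0\in\partial\Omega_\phi$ lie above a point $x_0'\in F$, and let $\Theta=(u_\phi/d^s)(x_0)$. By comparison and Theorem \ref{known}(c),
\[u_{\phi_\ell}(x)\le u_\phi(x)\le\bigl(\Theta+C_\phi|x-x_0|^{s/2}\bigr)|x-x_0|^s.\]
So, for small $\ell$, the function $u_{\phi_\ell}(x_0+\ell x)/(\Theta\ell^s)$ is a solution of size $2$. By Lemma \ref{P}, $m_{\phi_\ell}(Q)\le Cm_\phi(Q)$ for each ramp cube $Q$, with $C$ independent of $\phi$. Since $m_\phi$ is almost constant on each cell, the ramp cubes carry mass at most $C(R/N)m_\phi(F)$. Also $m_{\phi_\ell}(F)\to m_\phi(F)$. This proves \eqref{mass}.

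For \eqref{hell}, we work in one cell, rescaled so that it becomes $[0,3N]^{n-1}$ and $\phi=0$ on it. Let $x_0=(x_0',0)$, where the first coordinate of $x_0'$ is $N-a$ with $R+2\le a\le N-2$, and the others lie in $[N+1,2N-1]$. Let $w$ be the rescaling of $(u_\phi-u_{\phi_\ell})/(\Theta\ell^s)$. Then $w\ge0$ in $\R^n$, and $Lw=0$ in $O=B_1'(x_0')\times(0,1)$. Moreover $w\ge\frac12x_n^s$ in $W\times(0,1)$ for small $\ell$, because $u_{\phi_\ell}$ vanishes there.

Let $\xi$ be the first Dirichlet eigenfunction of $(-\partial_{nn})^s$ in $(0,1)$, with eigenvalue $\lambda_1$. We normalize it so that $0\le\xi\le\frac12(x_n)_+^s$. Recall that $\xi\ge c\,x_n^s$ in $(0,\frac12)$. Let $\chi\in C_c^\infty(B_1'(x_0'))$ be a fixed bump function with $\chi(x_0')=1$, and put
\[\underline w(x)=\xi(x_n)\bigl\{\one_W(x')+\varepsilon a^{-2s}\chi(x')\bigr\}.\]
This function belongs to $H^s$, and $\underline w\le w$ outside $O$. Write $L'=\sum_{i<n}(-\partial_{ii})^s$. In $B_1'(x_0')$, the jumps in the direction $e_1$ give
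\[L'\one_W\le-c\int_{a+1}^{a-1+N}r^{-1-2s}\,dr\le-c\,a^{-2s}.\]
Therefore, for a small constant $\varepsilon$,
\[L\underline w=\xi\,\bigl\{L'\one_W+\varepsilon a^{-2s}(\lambda_1\chi+L'\chi)\bigr\}\le0\qquad\text{in }O.\]
Hence $w\ge\underline w$. Dividing by $x_n^s$ and letting $x_n\to0$, we obtain
\begin{equation}\label{drop}
\sqrt{m_\phi(x_0')}-\sqrt{m_{\phi_\ell}(x_0')}\ge c\,a^{-2s}\sqrt{m_\phi(x_0')}.
\end{equation}

We now integrate over $F$ the identity
\[2\sqrt{m_{\phi_\ell}}=\sqrt{m_\phi}+\frac{m_{\phi_\ell}}{\sqrt{m_\phi}}-\frac{\bigl(\sqrt{m_\phi}-\sqrt{m_{\phi_\ell}}\bigr)^2}{\sqrt{m_\phi}}.\]
By weak convergence, the integral of the second term on the right tends to $\int_F\sqrt{m_\phi}$. By \eqref{drop}, the integral of the last fraction is at least
\[\frac cN\int_{R+2}^{N-2}a^{-4s}\,da\int_F\sqrt{m_\phi}\,dx'\ \ge\ c\,\frac{\log(N/R)}N\int_F\sqrt{m_\phi}\,dx',\]
because $4s\le1$. This proves \eqref{hell}.
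\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\ge k_0$, with $k_0$ large, let $R_k=\lceil\log\log k\rceil$ and $N_k=\lceil k\log^2k\rceil$. Then
\begin{equation}\label{series}
\sum_k\frac{R_k}{N_k}<\infty\qquad\text{and}\qquad\sum_k\frac{\log(N_k/R_k)}{N_k}=\infty.
\end{equation}
Start from $\phi_{k_0}=0$ and $F_{k_0}=[0,1]^{n-1}$. We obtain $(\phi_{k+1},F_{k+1})$ from $(\phi_k,F_k)$ by Lemma \ref{step}, with parameters $R_k$, $N_k$ and $\ell_k\le2^{-k}$. Write $m_k=m_{\phi_k}$ and $I_k=\int_{F_k}\sqrt{m_k}$.

At each stage we also fix $\chi_k\in C_c((-1,2)^{n-1})$ with $\chi_k\ge\one_{F_k}$ and $\int\chi_k\sqrt{m_k}<2I_k$. By weak continuity, the successive $\ell_j$ can be taken so small that
\begin{equation}\label{freeze}
\int\chi_k\,m_k^{-1/2}\,dm_j<2I_k\qquad\text{for all }j\ge k.
\end{equation}
Indeed, this imposes finitely many open conditions at each stage.

The gradients $\nabla(\phi_{k+1}-\phi_k)$ are nonzero on disjoint sets, and they are bounded by $C/R_k\to0$. So $\phi_k$ converges in $C^1$ to a function $\phi$ with $|\nabla\phi|\le C/R_{k_0}$. Let $\Omega=\Omega_\phi$, $u=u_\phi$, $m=m_\phi$, and $F=\bigcap_kF_k$.

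By \eqref{series} and Lemma \ref{step}, we have $|F|>0$, $\inf_km_k(F_k)>0$, and $I_k\to0$. The sets $F_k$ are compact and decreasing, so
\[m(F)=\lim_km(F_k)\ge\limsup_jm_j(F_j)>0.\]
On the other hand, let $m_{\rm ac}$ be the density of the absolutely continuous part of $m$. By Cauchy--Schwarz and \eqref{freeze},
\[\int_F\sqrt{m_{\rm ac}}\,dx'\le\Bigl(\int\chi_k\sqrt{m_k}\,dx'\Bigr)^{1/2}\Bigl(\int\chi_k\,m_k^{-1/2}\,dm\Bigr)^{1/2}\le2I_k\to0.\]
By \eqref{dens}, $u/d^s=0$ almost everywhere above $F$. Since $m(F)>0$, the measure $e_n\cdot\cD_u$ is not zero.

Since $u$ lies below the solution in $\Omega_0$, Theorem \ref{struct} shows that $\cD_u$ is carried by the graph over $[0,1]^{n-1}$. There $e_n$ is inward, so $\int e_n\cdot d\cD_u>0$, and \eqref{Poh2} fails for $e=e_n$.

Finally, let $x_*=(\frac12,\dots,\frac12,2)$. If $k_0$ is large, $\Omega$ is strictly star-shaped with respect to $x_*$, and the vectors $x_*-x-e_n$ are inward for all $x$ on that piece of the graph. By Lemma \ref{P},
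\[\int(x_*-x)\cdot d\cD_u\ge\int e_n\cdot d\cD_u>0.\]
Thus \eqref{Poh1} fails once the origin is moved to $x_*$.
\end{proof}

\end{document}
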